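# A Gaussian proof of the splitting and maximal diameter theorems for Alexandrov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the splitting and maximal diameter theorems of Zhang and Zhu. One Gaussian mean value inequality, applied three times, replaces both the maximum principle and the Bochner or Riccati rigidity argument. The isometric splitting uses only the Laplacian comparison for distance functions. This also answers a question of Kuwae and Shioya, for the Hausdorff measure on spaces without boundary.

## 1. Introduction

An *Alexandrov space* is here a proper, finite-dimensional geodesic space, without boundary, whose curvature is locally bounded below. Geodesics are minimizing and have unit speed. We write $d_p(x)=|px|$, and we integrate with respect to the Hausdorff measure $\operatorname{vol}$. The space $M$ has dimension $n\ge2$, since dimension one is trivial.

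We recall the definition of Zhang and Zhu [ZZ]. Let $\exp_xv$ be the endpoint of a chosen quasigeodesic of length $|v|$ that leaves $x$ in the direction of $v$. For a geodesic $\gamma$, let $\Lambda_t$ be the space of directions at an interior point $\gamma(t)$ that are orthogonal to $\gamma$.

A family of continuous functions $g_t:\Lambda_t\to\mathbb R$ satisfies **(RC)** if, for each $\varepsilon>0$, each interior parameter lies in an open interval $I$ with the following property. Given $s<t$ in $I$ and a positive null sequence, there are a subsequence $\delta_j$ and an isometry $T:\Lambda_t\to\Lambda_s$ such that

$$
\big|\exp_{\gamma(s)}(\delta_jl(s)T\xi)\ \exp_{\gamma(t)}(\delta_jl(t)\xi)\big|
\le t-s+\frac{\delta_j^2}{2}\int_s^t\big(l'^2-(g_t(\xi)-\varepsilon)l^2\big)+o(\delta_j^2) \tag{1}
$$

for all $\xi\in\Lambda_t$ and all affine $l\ge0$ on $[s,t]$. This is [ZZ, (1.1)] written as an index form.

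We have $\operatorname{Ric}\ge(n-1)K$ if each point has a neighbourhood in which every geodesic carries, for every $\varepsilon>0$, such a family with every $g_t$ of mean at least $K-\varepsilon$.

**Theorem 1** ([ZZ, Theorems 1.7 and 1.8]).

(a) *If $\operatorname{Ric}(M)\ge0$ and $M$ contains a line, then $M$ is isometric to $\mathbb R\times N$ for an Alexandrov space $N$. Moreover, $\operatorname{Ric}(N)\ge0$.*

(b) *If $\operatorname{Ric}(M)\ge n-1$ and $\operatorname{diam}M=\pi$, then $M$ is isometric to the spherical suspension of an Alexandrov space of curvature $\ge1$.*

The clause $\operatorname{Ric}(N)\ge0$ compares (RC) on two spaces, and (RC) involves choices. We read this clause with the conventions of [ZZ, §6]: on $\mathbb R\times N$, the map $\exp$ is a product, and the parallel translations $T$ fix the direction of $\mathbb R$. We do not claim that arbitrary choices can be put in this form. The conventions are used only in §6; everything else holds for arbitrary choices.

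### Previous proofs

The smooth splitting theorem is due to Cheeger and Gromoll [CG], and its proof was simplified by Eschenburg and Heintze [EH]. There are two established routes to the singular case.

* Zhang and Zhu derive the curvature-dimension condition by optimal transport. They invoke the maximum principle of Kuwae and Shioya [KS], which rests on heat kernel theory. They then analyse equality in a discrete Riccati inequality, remove exceptional sets with the segment inequality, and split the space using gradient flows.
* Gigli's splitting theorem [G] (see also [GM]) and Ketterer's maximal diameter theorem [K] hold in all RCD spaces of the relevant curvature and dimension. This route also needs the curvature-dimension condition first, and then the Bakry–Émery and Sobolev calculus of RCD spaces.

Under the weaker measure contraction property, topological and measure-theoretic splittings were proved in [KS] and [CM].

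### What is new

Our proof uses no optimal transport, heat flow, maximum principle, Bochner formula, Riccati equation, segment inequality or gradient flow theory. It establishes the following stronger rigidity statement.

**Theorem 2.** *Let $M$ be an $n$-dimensional Alexandrov space.*

(a) *If $\Delta d_p^2\le2n$ for all $p$ and $M$ contains a line, then $M$ is isometric to $\mathbb R\times N$. Here $N$ is an Alexandrov space with $\Delta d_z^2\le2(n-1)$ for all $z\in N$.*

(b) *If $\operatorname{diam}M=\pi$ and $\Delta(-\cos d_p)\le n\cos d_p$ for all $p$, then $M$ is isometric to the spherical suspension of one of its spaces of directions.*

The hypothesis of (a) follows from the measure contraction condition $\mathrm{BG}(0,n)$ for $\operatorname{vol}$, by [KS, Theorem 4.1] and a cutoff at $p$. Kuwae and Shioya [KS, §1] asked whether that condition gives an isometric splitting. To my knowledge this had remained open.

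The idea is easy to state on a manifold. Let $b$ be the Busemann function, and let $p,q$ lie on one of its gradient lines, with $b(p)=0$ and $b(q)=r$. The function $u=d_p^2-2rb+r^2$ is nonnegative and vanishes at $q$. Laplacian comparison says that $\frac12\operatorname{Hess}_qu$ has trace at most $n$. A Gaussian integral shows that its determinant is at least $1$. So it is the identity, and the triangle inequality then gives Pythagoras' theorem. In §3 we carry this out without Hessians, at every point, singular or not.

Several ingredients are borrowed. The Gaussian subsolution comes from Cheeger and Yau [CY]. Schoen and Yau [SY] use a mean value inequality in place of the maximum principle. The weight $e^{\lambda b-\lambda^2t}$ is the classical Cameron–Martin tilt. The reduction of (b) to (a) by a cone follows [K], and §6 adapts a computation in [ZZ].

## 2. Standard facts

We use the following facts about an $m$-dimensional Alexandrov space. None involves Ricci curvature or rigidity.

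**(F1) First-order calculus** [BGP, OS, KMS]. Geodesics do not branch. For fixed $p$, almost every point is interior to a geodesic from $p$. Locally Lipschitz functions have gradients almost everywhere, with the usual product and chain rules, and $|\nabla d_p|=1$.

The inequality $\Delta f\le h$ means that $-\int\langle\nabla f,\nabla\varphi\rangle\le\int h\varphi$ for all compactly supported Lipschitz $\varphi\ge0$. Such inequalities pass to locally uniform limits with locally bounded Lipschitz constants, because the gradients converge weakly.

**(F2) Volume** [BGP, BBI]. Let $\omega_m$ be the volume of the Euclidean unit ball. The density
$$\Theta(p)=\lim_{r\to0}\frac{\operatorname{vol}B_r(p)}{\omega_mr^m}$$
exists and is positive and finite. Also $\operatorname{vol}B_r(y)\ge cr^m$ for small $r$, locally uniformly in $y$.

**(F3) Comparison** [P1, §§1 and 5]. A locally Lipschitz function is *$\lambda$-concave* if its second derivative along geodesics is at most $\lambda$. It is *semiconcave* if this holds locally for some $\lambda$. The function $d_z^2$ is semiconcave, locally uniformly in $z$.

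Quasigeodesics exist in all directions, and these concavity inequalities hold along them too. Hence, if $f$ is $\lambda$-concave near $q$, then for $x$ near $q$ and small $v$,
$$f(\exp_xv)\le f(x)+d_xf(v)+\tfrac\lambda2|v|^2. \tag{2}$$
Hinge comparison for a geodesic and a quasigeodesic gives, for $y$ near $x$ and small $v$,
$$|y\ \exp_xv|\le2\,|\log_xy-v|. \tag{3}$$
Here $\log_xy$ is a vector of length $|xy|$ tangent to a geodesic from $x$ to $y$.

**(F4) Second-order calculus** ([Per]; [P2, §1]; used only in §5). Let $f$ be semiconcave. At almost every $x$ the tangent cone is $\mathbb R^m$, and
$$f(y)=f(x)+P_f(\log_xy)+o(|xy|^2),\qquad P_f(v)=d_xf(v)+\tfrac12\operatorname{Hess}_xf(v,v),$$
where $P_f$ is a polynomial. Moreover $\Delta f\le\operatorname{tr}\operatorname{Hess}f$.

Almost all of the space is covered by countably many charts whose coordinates are distance functions. These charts are bi-Lipschitz onto open subsets of $\mathbb R^m$ [BGP].

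**(F5) Cones** ([AB]; used only in §4). Away from its vertex, the Euclidean cone over a compact Alexandrov space $M$ is locally an Alexandrov space.

Indeed, $\mathbb R\times_fM$ has curvature $\ge\kappa$ if $f>0$, $f''+\kappa f\le0$, and $M$ has curvature $\ge\kappa(\inf f)^2$. Take $f$ smooth, positive, constant near $\pm\infty$, and equal to $r$ on a given compact interval in $(0,\infty)$. Then take $\kappa$ very negative.

## 3. Splitting: proof of Theorem 2(a)

Let $X$ be an $m$-dimensional Alexandrov space that contains a line $\gamma$ and satisfies
$$\Delta d_p^2\le2m\qquad\text{for all }p. \tag{4}$$
Put $G_t^p=(4\pi t)^{-m/2}e^{-d_p^2/4t}$. Integrating radially and using the definition of $\Theta$, we get, as $t\to0$,
$$\int_{B_1(p)}G_t^p\to\Theta(p),\qquad \int_{B_1(p)}G_t^p\,\frac{d_p^2}{4t}\to\frac m2\Theta(p). \tag{5}$$

### Step 1. A mean value inequality

**Lemma 3.** *Let $h(x,\tau)\ge0$ be locally Lipschitz on $X\times[0,t]$ and smooth in $\tau$, with $\Delta h\le-\partial_\tau h$. Then*
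$$\int G_t^p\,h(\cdot,t)\le\Theta(p)\,h(p,0).$$

*Proof.* By (4) and the chain rule, $G=G_\tau^p$ satisfies
$$\Delta G\ge\Big(\frac{d_p^2}{4\tau^2}-\frac m{2\tau}\Big)G=\partial_\tau G.$$
Let $\chi$ be smooth, convex and nondecreasing on $[0,\infty)$, zero near $0$, with $\chi(a)\le a$. Then $F=\chi(G)$ has compact support in $X$ and still satisfies $\Delta F\ge\partial_\tau F$. Therefore
$$\frac d{d\tau}\int Fh=\int h\,\partial_\tau F+\int F\,\partial_\tau h\le-\int\langle\nabla F,\nabla h\rangle+\int\langle\nabla h,\nabla F\rangle=0.$$
As $\tau\to0$, the support of $F$ shrinks to $p$. So (5) gives $\int\chi(G_t^p)h(\cdot,t)\le\Theta(p)h(p,0)$. Let $\chi$ tend to the identity and apply Fatou's lemma. ∎

### Step 2. The Busemann function

Define
$$b_\pm=\lim_{r\to\infty}\big(d_{\gamma(\pm r)}-r\big)=\lim_{r\to\infty}\frac{d_{\gamma(\pm r)}^2-r^2}{2r}.$$
These functions are 1-Lipschitz, and $\Delta b_\pm\le0$ by (4) and (F1). Their sum is nonnegative and vanishes on $\gamma$. Lemma 3, with $h=b_++b_-$ and $p\in\gamma$, shows that it vanishes everywhere. Thus
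$$b:=b_-=-b_+\quad\text{satisfies}\quad\Delta b=0.$$

Call a unit-speed curve $\alpha:\mathbb R\to X$ a *$b$-line* if $b(\alpha(t))=t$. It is a line, because $b$ is 1-Lipschitz.

Every $x$ lies on a $b$-line $\alpha_x$, obtained by joining subsequential limits of geodesics from $x$ to $\gamma(r)$ and to $\gamma(-r)$. This $b$-line is unique. Indeed, switching from one $b$-line to another at a common point gives a $b$-line, and geodesics do not branch.

Put $N=b^{-1}(0)$ and $\bar x=\alpha_x(0)$. By uniqueness and the Arzelà–Ascoli theorem,
$$\Psi:X\to\mathbb R\times N,\qquad\Psi(x)=(b(x),\bar x),$$
is a homeomorphism. Give $N$ the restricted metric and $\mathbb R\times N$ the product metric. We will show that $\Psi$ is an isometry.

### Step 3. The key lemma

Put $D(x,y)=|xy|^2-(b(x)-b(y))^2\ge0$.

**Lemma 4.** *If $p$ and $q$ lie on the same $b$-line, then*
$$D(p,y)=D(q,y)+o(|qy|^2)\qquad\text{as }y\to q.$$

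*Proof.* We may assume $r:=b(q)-b(p)\ne0$. Set
$$u=D(p,\cdot)+(b-b(q))^2=d_p^2-2r(b-b(p))+r^2.$$
Then $u\ge0$, $u(q)=0$ and $\Delta u\le2m$. We must show that $u=d_q^2+o(d_q^2)$.

*An integral estimate.* Fix $t>0$. Apply Lemma 3 at $p$ to $h=e^{\lambda(b-b(p))-\lambda^2\tau}$, with $\lambda=r/2t$. This is allowed because $\Delta b=0$ and $|\nabla b|\le1$. Apply it also at $q$ to $h=u+2m(t-\tau)$. The two results are
$$\int(4\pi t)^{-m/2}e^{-u/4t}\le\Theta(p),\qquad\int G_t^q\,\frac u{4t}\le\frac m2\Theta(q).$$
Put $w_t=(u-d_q^2)/4t$. The first integrand above is $G_t^qe^{-w_t}$. Since $e^{-w}-1+w\ge0$, these two inequalities and (5) give
$$0\le\int_{B_1(q)}G_t^q\,\big(e^{-w_t}-1+w_t\big)\le\Theta(p)-\Theta(q)+o(1)\qquad(t\to0). \tag{6}$$
Hence $\Theta(p)\ge\Theta(q)$. Exchanging $p$ and $q$ gives equality. So **the integral in (6) tends to zero.**

*The function $\sqrt u$ is Lipschitz near $q$.* Let $f$ be any of $d_p,b,-b$, and fix a small $\eta>0$. For each $x$ near $q$ there is a point $z$ with $|xz|=\eta$ and $f(x)=f(z)+\eta$. Then $f(z)+d_z$ touches $f$ from above at $x$. By (F3), $f$ is semiconcave near $q$. So $u$ is $C$-concave near $q$ for some $C>0$.

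For $x$ near $q$ with $u(x)>0$, and any direction $\xi$ at $x$, apply (2) with $v=\sqrt{u(x)}\,\xi$. Since $u\ge0$, this gives
$$d_xu(\xi)\ge-(1+C/2)\sqrt{u(x)}.$$
Thus the lower right derivative of $\sqrt u$ along geodesics near $q$ is uniformly bounded below; at zeros of $u$ this is trivial. Using both orientations of each geodesic, we see that $\sqrt u$ is Lipschitz near $q$.

*The pointwise estimate.* Suppose that $|\sqrt{u(y)}-\rho|\ge\varepsilon\rho$ for a sequence of points $y$ with $0<\rho=|qy|\to0$. By the Lipschitz bound, $|\sqrt u-d_q|\ge\varepsilon\rho/2$ on $B_{c\rho}(y)$, for a fixed $c\in(0,1)$.

Take $t=\rho^2$. On this ball $|w_t|\ge\varepsilon^2/16$ and $G_t^q\ge c'\rho^{-m}$, and the ball has volume at least $c''\rho^m$ by (F2). So the integral in (6) stays away from zero, a contradiction. Therefore $\sqrt u=d_q+o(d_q)$. ∎

### Step 4. Pythagoras' theorem

Fix $x$, put $a=b(x)$, and take $R>|a|$. Let $p_\pm=\alpha_x(\pm R)$ and
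$$e_\pm=d_{p_\pm}-(R\mp b).$$
By the triangle inequality, $e_+$ is nondecreasing and $e_-$ is nonincreasing along every $b$-line. So for each $y$, one of these two functions satisfies $e(\bar y)\le e(y)$, and the other satisfies $e(\bar y)\ge e(y)$.

Where $|b|<R$, we have $e_\pm=D(p_\pm,\cdot)/(d_{p_\pm}+R\mp b)$. Let $y\to x$, so that $\bar y\to\bar x$. Lemma 4 at $q=x$ and at $q=\bar x$ gives
$$2e_\pm(y)=\frac{D(x,y)}{R\mp a}+o(|xy|^2),\qquad2e_\pm(\bar y)=(1+o(1))\frac{|\bar x\bar y|^2}{R}.$$
The two inequalities between $e(y)$ and $e(\bar y)$ now yield
$$\frac R{R+|a|}D(x,y)-o(|xy|^2)\le|\bar x\bar y|^2\le\frac R{R-|a|}D(x,y)+o(|xy|^2).$$
Since $R$ is arbitrary and $0\le D(x,y)\le|xy|^2$, we conclude that $|\bar x\bar y|^2=D(x,y)+o(|xy|^2)$. In other words,
$$\lim_{y\to x}\frac{|\Psi(x)\Psi(y)|}{|xy|}=1\qquad\text{for every }x\in X. \tag{7}$$

A map from a geodesic space with pointwise Lipschitz constant at most $1$ *everywhere* is 1-Lipschitz, as one sees by restricting it to a geodesic. So $\Psi$ is 1-Lipschitz. In particular, $x\mapsto\bar x$ is a 1-Lipschitz retraction onto $N$, so $N$ and $\mathbb R\times N$ are geodesic. By (7), the same argument now applies to $\Psi^{-1}$. Hence $\Psi$ is an isometry.

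As a factor of $X$, the space $N$ is an $(m-1)$-dimensional Alexandrov space without boundary. Finally, on $\mathbb R\times N$ we have $d_{(0,z)}^2=t^2+d_z^2$ and $\Delta t^2=2$. Testing (4) with product functions gives $\Delta d_z^2\le2(m-1)$ on $N$. This proves Theorem 2(a). ∎

## 4. Maximal diameter: proof of Theorem 2(b)

Let $X$ be the Euclidean cone over $M$, with metric
$$|(r,x)(s,p)|^2=r^2+s^2-2rs\cos|xp|,$$
and put $m=n+1$. Its volume element is $r^n\,dr\,d\operatorname{vol}$, and its weak Laplacian is $\partial_r^2+\frac nr\partial_r+r^{-2}\Delta_M$. Away from the vertex,
$$\Delta r^2=2m,\qquad\Delta(-r\cos d_p)=r^{-1}\big(\Delta_M(-\cos d_p)-n\cos d_p\big)\le0.$$
So (4) holds away from the vertex. It also holds across the vertex, because cutting off a test function at radius $\varepsilon$ introduces an error $O(\varepsilon^n)$.

Choose $o,o'\in M$ with $|oo'|=\pi$. The rays over $o$ and $o'$ form a line $\gamma$ in $X$, oriented towards $o$. By (F5), $X$ is locally Alexandrov except possibly at the vertex. The vertex could affect §3 in three places, which we now check.

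1. **Density.** By scaling, $\Theta$ exists at the vertex and is positive and finite. So Lemma 3 holds, and $b_++b_-=0$. Explicitly,
$$b(r,x)=r\cos|ox|=-r\cos|o'x|.$$
2. **Uniqueness of $b$-lines.** By this formula, $\gamma$ is the only $b$-line through the vertex. Geodesics cannot branch anywhere else.
3. **Lemma 4.** On $\gamma$ it is trivial, since $D(\gamma(t),\cdot)=r^2-b^2$ does not depend on $t$. On any other $b$-line, $q$ is not the vertex and the proof is unchanged.

Hence $X$ is isometric to $\mathbb R\times N$. Here $N=b^{-1}(0)$ is the cone over $E=\{x\in M:|ox|=\pi/2\}$, with the restricted metric.

The isometry takes the unit sphere $\{1\}\times M$ onto the set of points $(\cos t,(\sin t,e))$, with $t\in[0,\pi]$ and $e\in E$. Comparing distances gives
$$\cos|xx'|=\cos t\cos t'+\sin t\sin t'\cos|ee'|.$$
So $M$ is the spherical suspension of $E$. Blowing up at the pole $o$ identifies $E$ with the space of directions $\Sigma_o$, which has curvature $\ge1$ [BGP]. ∎

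## 5. From Ricci curvature to Laplacian comparison

We first check that the Taylor expansion in (F4) also holds along the quasigeodesics that appear in (1).

**Lemma 5.** *If $f$ is semiconcave on an open subset of $M$, then at almost every point $x$ of that set,*
$$f(\exp_xv)=f(x)+P_f(v)+o(|v|^2).$$

*Proof.* At almost every $x$, the expansion in (F4) holds both for $f$ and for the coordinates of a chart $F$ around $x$. Since $F$ is bi-Lipschitz, the linear part of $P_F$ is invertible.

For small $v$, choose $y$ with $F(y)=F(x)+P_F(v)$. Then $|xy|=O(|v|)$ and $P_F(\log_xy)=P_F(v)+o(|v|^2)$. Hence $\log_xy=v+o(|v|^2)$. By (3), $|y\ \exp_xv|=o(|v|^2)$. Now expand $f(y)$ and use that $f$ is locally Lipschitz. ∎

**Proposition 6.** *If $\operatorname{Ric}(M)\ge0$, then $\Delta d_p^2\le2n$ for all $p$. If $\operatorname{Ric}(M)\ge n-1$ and $\operatorname{diam}M=\pi$, then $\Delta(-\cos d_p)\le n\cos d_p$ for all $p$.*

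*Proof.* In the first case let $K=0$, $S(r)=r$ and $f=d_p^2/2$. In the second let $K=1$, $S(r)=\sin r$ and $f=-\cos d_p$. In both cases $f$ is a smooth nondecreasing function of $d_p^2$, so it is semiconcave.

For almost every $x$, Lemma 5 applies to $d_p$, and $x=\gamma(r)$ is interior to a geodesic with $\gamma(0)=p$. In particular $r<\pi$ if $K=1$. Fix such an $x$, and fix $a\in(0,r)$ and $\varepsilon>0$.

Take a partition $a=t_0<\dots<t_k=r$. By compactness, if it is fine enough, each piece lies in an interval where (1) is available with functions $g_t$ of mean at least $K-\varepsilon$. Passing to subsequences $k$ times, we obtain one sequence $\delta_j$ and isometries $T_i:\Lambda_{t_i}\to\Lambda_{t_{i-1}}$ for which (1) holds on every piece.

Let $l$ be the piecewise affine interpolant of $S(t-a)/S(r-a)$. Given $\xi\in\Lambda_r$, put $\xi_k=\xi$ and $\xi_{i-1}=T_i\xi_i$. The points $\exp_{\gamma(t_i)}(\delta_jl(t_i)\xi_i)$ form a chain from $\gamma(a)$ to $\exp_x(\delta_j\xi)$. Summing (1) along the chain gives
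$$d_p(\exp_x\delta_j\xi)\le r+\frac{\delta_j^2}2\sum_i\int_{t_{i-1}}^{t_i}\big(l'^2-(g_{t_i}(\xi_i)-\varepsilon)l^2\big)+o(\delta_j^2).$$
By Lemma 5, the left side equals $r+\frac12\delta_j^2\operatorname{Hess}_xd_p(\xi,\xi)+o(\delta_j^2)$.

Compare the coefficients of $\delta_j^2$, and then average over $\xi$. The maps $T_i$ preserve measure, and $\operatorname{Hess}_xd_p(\gamma',\gamma')=0$. Hence
$$\frac{\operatorname{tr}\operatorname{Hess}_xd_p}{n-1}\le\int_a^r\big(l'^2-(K-2\varepsilon)l^2\big).$$
As the mesh and then $\varepsilon$ tend to zero, the right side tends to $S'(r-a)/S(r-a)$, because $S''+KS=0$. Letting $a\to0$, we get
$$\operatorname{tr}\operatorname{Hess}_xf=S'(r)+S(r)\operatorname{tr}\operatorname{Hess}_xd_p\le nS'(r).$$
By (F4), $\Delta f\le nS'(d_p)$. ∎

Proposition 6 and Theorem 2 prove all of Theorem 1 except the clause $\operatorname{Ric}(N)\ge0$.

## 6. The Ricci curvature of the factor

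Let $M=\mathbb R\times N$ have $\operatorname{Ric}\ge0$, with the product conventions of §1. If $n=2$, the condition on $N$ is empty, so assume $n\ge3$. Take a geodesic in $\{0\}\times N$, and a family $g_t$ satisfying (RC) along it in $M$.

The orthogonal directions in $M$ are $\xi_\beta=(\sin\beta,\cos\beta\,\xi)$, with $\xi\in\Lambda_t^N$ and $|\beta|\le\pi/2$. The normalized measure on $\Lambda_t^M$ is the product of that on $\Lambda_t^N$ and the probability measure $\nu$ proportional to $\cos^{n-3}\beta\,d\beta$. Put
$$c=\int\cos^2\beta\,d\nu,\qquad g_t^N(\xi)=\frac1c\int g_t(\xi_\beta)\,d\nu.$$
Each $g_t^N$ is continuous, and its mean is $1/c$ times that of $g_t$. It therefore suffices to show that $g^N$ satisfies (RC).

Take $\varepsilon,s,t,\delta_j,T$ from (RC) in $M$, and fix $\xi$ and $l$. Let $L_j$ be the left side of (1) in $N$, and put
$$A=\limsup_j\frac{2\,(L_j-(t-s))}{\delta_j^2}-\int_s^tl'^2.$$
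For $|\beta|<\pi/2$, apply (1) in $M$ to $\xi_\beta$ and $l/\cos\beta$. By Pythagoras' theorem, its left side is
$$L_j+\frac{\delta_j^2}2\tan^2\beta\int_s^tl'^2+o(\delta_j^2).$$
Since $1+\tan^2\beta=1/\cos^2\beta$, we obtain
$$A\cos^2\beta\le-(g_t(\xi_\beta)-\varepsilon)\int_s^tl^2.$$
Integrating against $\nu$ gives $A\le-(g_t^N(\xi)-\varepsilon/c)\int_s^tl^2$. This is (1) for $g^N$, with $\varepsilon/c$ in place of $\varepsilon$. Theorem 1 is proved. ∎
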